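\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ld}{load}

\title{Correspondence coloring of graphs with no large clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for an absolute constant $c>0$, graphs with no $K_k$ minor have correspondence
chromatic number $O(k\log^{1/2-c}k)$; this breaks the barrier $k\sqrt{\log k}$ given by their
average degree. The proof rests on a sufficient condition for correspondence colorability in
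terms of the distribution of non-edges.
\end{abstract}

\section{Introduction}

Hadwiger conjectured that $k-1$ colors suffice for every graph without $K_k$ as a minor.
Write $f(k)$ for the largest chromatic number of such a graph. Kostochka~\cite{Kos} and
Thomason~\cite{Tho} showed that these graphs have average degree $O(k\sqrt{\log k})$, which is
tight, and for decades the resulting greedy bound on $f(k)$ was the best one available.
Norin, Postle and Song~\cite{NPS} were the first to lower the exponent of the logarithm.
Delcourt and Postle~\cite{DeP} then reduced the problem to small graphs, and recently Norin
and Steiner~\cite{NS} proved that $f(k)=O(k)$. A counterexample to the exact conjecture has
been announced by OpenAI~\cite{OA1}.

List coloring followed the same course. Let $f_l(k)$ be the largest list chromatic number of a
$K_k$-minor-free graph. Norin and Postle~\cite{NP} broke the average degree barrier for $f_l$,
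and it is now known that $f_l(k)=O(k)$~\cite{OA2,GX}.

Much less is known about \emph{correspondence coloring} (or \emph{DP-coloring}), defined by
Dvo\v{r}\'ak and Postle~\cite{DP}. An \emph{$\ell$-correspondence assignment} for a graph $G$
gives each vertex $x$ a list $L(x)$ of at least $\ell$ colors, the lists being pairwise
disjoint, and each edge $xy$ a matching between $L(x)$ and $L(y)$. The colors and the matchings
form the \emph{cover graph}, and a coloring is an independent set of the cover graph meeting
every list. The \emph{correspondence chromatic number} of $G$ is the least $\ell$ for which
every $\ell$-correspondence assignment has a coloring.

Let $f_c(k)$ be the largest correspondence chromatic number of a $K_k$-minor-free graph.
Dvo\v{r}\'ak and Yepremyan~\cite{DY} pointed out that nothing better than the greedy bound
$f_c(k)=O(k\sqrt{\log k})$ was known, and that the difficulty already appears for small graphs.
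They studied the dense random graphs for which the degree bound is tight, and proved that
$G(n,p)$ a.a.s.\ has correspondence chromatic number $O(n/\sqrt{\log n})$. Chen, Liu and
Yan~\cite{CLY} improved this to the conjectured $\Theta(n/\log n)$. Both proofs use the
randomness of the graph, and the general bound recorded in~\cite{CLY} is still the greedy one.
The recent bound $O(\Delta/\log\Delta)$ for graphs with bounded clique number~\cite{OA3} does
not apply either, since minor-free graphs may contain large cliques.

Our main result saves a power of the logarithm for all minor-free graphs.

\begin{theorem}\label{thm-main}
There exists $c>0$ such that every $K_k$-minor-free graph has correspondence chromatic number
$O(k\log^{1/2-c}k)$.
\end{theorem}

Our constant $c$ is very small, and we have not tried to optimize it. The argument loses
polynomial factors in many places, and it does not settle the following problem, which is
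discussed in~\cite{DY,CLY}.

\begin{conjecture}[Linear Hadwiger's conjecture for correspondence coloring]
$f_c(k)=O(k)$.
\end{conjecture}

\section{Sufficient condition for colorability}

Logarithms are natural. We write $\KL$ for relative entropy and $I$ for mutual information.
The \emph{distance} between two distributions is their total variation distance; by Pinsker's
inequality, it is at most $\sqrt{\KL/2}$. A \emph{channel} on a set $X$ assigns to each
$x\in X$ a distribution $\sigma_x$ on a common finite set of outputs. It has \emph{complexity
at most $h$} if some distribution $\sigma$ satisfies $\sigma_x\le e^h\sigma$ for all $x$.
In that case the mutual information between any input and its output is at most $h$.

Let $u$ be the uniform distribution on $V(G)$. We say that $G$ is
\emph{$(\lambda,r)$-non-edge-rich} if there is a symmetric distribution $\mu$ on ordered pairs
$(x,y)$ of non-adjacent (possibly equal) vertices such that
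\begin{itemize}
\item[(N1)] $\KL(\mu\|u\otimes u)\le\lambda$, and
\item[(N2)] if $h\ge1$ and $U$ is the output at $x$ of a channel of complexity at most $h$,
then the distributions of $(U,y)$ under $\mu$ and under $u\otimes u$ are at distance at most
$2\sqrt{h/r}$.
\end{itemize}
That is, a short message about one end of a random non-edge is nearly independent of the other
end. This asks for more than having large independent sets.

\begin{example}
Let $G=K_{m,m}$ and let $U$ be the side containing $x$. Then $y$ lies in $U$ with probability
$1$ under $\mu$, and with probability $1/2$ under $u\otimes u$. Hence $G$ is not
$(\lambda,17)$-non-edge-rich for any $\lambda$.
\end{example}

\begin{theorem}\label{thm-col}
There is an absolute constant $C\ge1$ with the following property. Let $\lambda\ge C$, and let
$\ell$ be an integer with $\log\ell\ge\lambda^C$. Then every $(\lambda,\lambda^C)$-non-edge-rich
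graph with at most $\lambda\ell$ vertices has correspondence chromatic number at most $\ell$.
\end{theorem}

The proof is long, and we give it in the Appendix. Let us describe the plan. We choose colors
at random according to evolving weights, in the manner of Johansson~\cite{Joh}. Such a process
can be controlled when the cover graph has small codegrees, as in~\cite{CJMS,BDMW}. The danger
comes from \emph{clusters} of colors with many common neighbors, which tend to be ruled out
together. Between two clusters, we compensate for ruled-out colors by increasing weights along
non-edges; compensation along non-edges is also the idea of~\cite{CLY}.

Condition (N2) only provides polynomially small errors, and these could grow exponentially
during the process. We therefore reserve a few random clusters in advance, and fix for each
interacting pair of them a short \emph{witness} describing how their colors will avoid one
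another. The remaining interaction is spread in the sense of Kelley and Meka~\cite{KM,KLM},
which makes the exceptional sets exponentially small. To choose all witnesses consistently, we
use the pinning technique of~\cite{Mon,RT}.

\section{Non-edges in minor-free graphs}

Two sets of vertices are \emph{adjacent} if an edge joins them. As in~\cite{Kos,Tho}, we look
for a minor by choosing random sets and connecting them afterwards. If this fails, linear
programming duality provides the distribution $\mu$.

\begin{lemma}\label{lem-rich}
Let $G$ be a graph with $n\ge20r\max(r,k)$ vertices. If $G$ does not contain $k$ disjoint
pairwise adjacent sets of size $2r$, then $G$ is $(2+3r^{-2}\log n,\,r)$-non-edge-rich.
\end{lemma}
\begin{proof}
Consider the measures on non-adjacent pairs of $r$-tuples of vertices that are at most
$n^2u^{2r}$ and have both marginals at most $u^r$. Suppose they all have mass less than $1/2$.
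By the max-flow min-cut theorem, there are families $\mathcal A,\mathcal B$ of $r$-tuples with
$u^r(\mathcal A)+u^r(\mathcal B)>3/2$ such that the non-adjacent pairs in
$\mathcal A\times\mathcal B$ have $u^{2r}$-measure less than $1/(2n^2)$.

Cut a random permutation of $V(G)$ into $N=\lfloor n/2r\rfloor$ pairs $(A_i,B_i)$ of $r$-tuples.
Any $2r$ independent uniform vertices are distinct with probability at least $0.9$. Hence, in
expectation, at least $0.4N$ indices $i$ satisfy $(A_i,B_i)\in\mathcal A\times\mathcal B$, and at
most one pair $(A_i,B_j)\in\mathcal A\times\mathcal B$ is non-adjacent. Deleting one index for
each such pair, we find $0.4N-1\ge k$ pairwise adjacent sets $A_i\cup B_i$, a contradiction.

After normalizing, we obtain a random non-adjacent pair $(\mathbf x,\mathbf y)$ of $r$-tuples
with distribution at most $n^3u^{2r}$ and marginals at most $2u^r$. By averaging, we can assume
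it is invariant under permuting either tuple and under exchanging them. Let $\mu$ be the
distribution of $(x_1,y_1)$. If $U$ is generated from $\mathbf x$, then superadditivity of
relative entropy with respect to a product measure gives
\begin{equation}\label{eq-super}
r\KL(P_{U,y_1}\|P_U\otimes u)\le\KL(P_{U,\mathbf y}\|P_U\otimes u^r).
\end{equation}
Taking $U$ constant gives $\KL(P_{y_1}\|u)\le1/r$. Taking $U=\mathbf x$ gives
$\KL(P_{\mathbf x,y_1}\|u^{r+1})\le1+3r^{-1}\log n$. Applying \eqref{eq-super} with the sides
exchanged and $U=y_1$, we get $\KL(\mu\|u\otimes u)\le2/r+3r^{-2}\log n$.

Finally, let $U$ be the output at $x_1$ of a channel of complexity at most $h$. The right side
of \eqref{eq-super} is at most $h+1$, so $P_{U,y_1}$ is within $\sqrt{h/r}$ of $P_U\otimes u$.
Since $P_{x_1}$ is within $\sqrt{1/r}$ of $u$, (N2) follows.
\end{proof}

\begin{lemma}\label{lem-connect}
Let $G$ be an $\ell$-connected graph with $n$ vertices and let $r\le\ell^2/(40kn)$. If $G$
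contains $k$ disjoint pairwise adjacent sets of size $2r$, then $G$ has a $K_k$ minor.
\end{lemma}
\begin{proof}
We make the sets connected by adding fewer than $2rk$ paths, one at a time. Suppose at most
$\ell/2$ vertices are in use. Deleting all of them except for the two required ends leaves a
connected graph of minimum degree at least $\ell/2$, in which a shortest path has at most
$6n/\ell$ vertices. In total we use at most $2rk(1+6n/\ell)\le\ell/2$ vertices.
\end{proof}

\section{Proof of the coloring result}

We reduce to small graphs using two results of Norin and Postle.

\begin{theorem}[\cite{NP}]\label{thm-np}
For all $\delta>0$ and $1/4<\beta\le1/2$ there exists $A\ge1$ such that every
$Ak\log^\beta k$-connected $K_k$-minor-free graph has at most $k\log^{3-5\beta+\delta}k$ vertices.
\end{theorem}

\begin{lemma}[\cite{NP}]\label{lem-np}
Every non-empty graph $G$ of minimum degree at least $6\ell$ has a non-empty set $X\subseteq V(G)$
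such that $Y=N(X)\setminus X$ has size at most $3\ell$, and contracting some matching from $Y$
to $X$ that covers $Y$ turns $G[X\cup Y]$ into an $\ell$-connected graph.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $C$ be as in Theorem~\ref{thm-col}, let $c=1/(100C)$, and let $A$ be given by
Theorem~\ref{thm-np} for $\beta=1/2-c$ and $\delta=c$. Let $k$ be large, write $s=\log k$, and put
\[\ell=\lceil Aks^{1/2-c}\rceil,\qquad r=\lfloor s^{1/2-9c}\rfloor,\qquad\lambda=s^{19c}.\]
Suppose $G$ is a smallest $K_k$-minor-free graph with an uncolorable $6\ell$-correspondence
assignment. Its minimum degree is at least $6\ell$. Let $X$ and $Y$ be as in Lemma~\ref{lem-np},
and let $G'$ be the resulting $\ell$-connected minor, which contains $G[X]$ as a spanning subgraph.

By Theorem~\ref{thm-np}, $G'$ has $n\le ks^{1/2+6c}\le\lambda\ell$ vertices. We have
$r\le\ell^2/(40kn)$ and $n>\ell\ge20r\max(r,k)$, as well as $2+3r^{-2}\log n\le\lambda$ and
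$\lambda^C\le r\le\log\ell$. By Lemmas~\ref{lem-rich} and~\ref{lem-connect}, $G'$ is
$(\lambda,\lambda^C)$-non-edge-rich. By Theorem~\ref{thm-col}, $G[X]$ has correspondence
chromatic number at most $\ell$. A coloring of $G-X$ leaves at least $6\ell-|Y|\ge\ell$ colors at
each vertex of $X$, and thus it extends to $G$. This contradiction shows that $f_c(k)\le6\ell$.
\end{proof}

\appendix
\section{Appendix -- proof of Theorem~\ref{thm-col}}

Let $G$ have $n$ vertices; we can assume $\ell<n\le\lambda\ell$. Let $H$ be the cover graph of an
assignment with lists of size exactly $\ell$. For a measure $\rho$ on a finite set, write
$\rho(f)=\sum_v\rho(v)f(v)$. Let $u_X$ be the uniform distribution on $X$. Let $w_0$ give each
color weight $1/\ell$. The weight of a pair of colors is always the product of their weights.
Thus each list has $w_0$-weight $1$, each neighborhood in $H$ has weight at most $\lambda$, and
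the ordered edges of $H$ have total weight at most $\lambda n$.

Put $\xi=\lambda^{-3}$, $\tau=\lambda^6$ and $\Ent(t)=t\log t-t+1$. We choose even integers
\[
\lambda\ll E\ll J\ll\tfrac1\delta\ll K_1\ll\tfrac1\theta\ll J_1\ll\tfrac1{\delta_1}\ll K\ll
\tfrac1{\theta_1}\ll\tfrac1\eps\ll\tfrac1{\eps_1}\ll\tfrac1{\eps_2}\ll\tfrac1\eta\ll h\ll R
\]
from left to right, each being a sufficiently large fixed power of the preceding one (with $E$
rounded up). Finally, we choose $C$ so large that $r=\lambda^C$ satisfies $R^{100}\le r\le\log\ell$.
All parameters are polynomial in the large number $\lambda$, so any fixed polynomial in them is
much smaller than $e^\lambda$. A total weight is \emph{negligible} if it is at most
$e^{-\lambda}n$. Constants in $O(\cdot)$ are absolute.

\subsection{Regular kernels}

Let $\rho,\rho'$ be measures of mass at most $\lambda$ on sets $X,X'$, and let
$\Lambda:X\times X'\to[0,e^{2E}]$. Write $\Lambda_v=\Lambda(\cdot,v)$ and
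$\Lambda(f,f')=\sum_{z,v}\rho(z)\rho'(v)f(z)f'(v)\Lambda(z,v)$. The triple $(\rho,\rho',\Lambda)$
is \emph{$\gamma$-regular} if
\[
\Lambda(1,1)\ge\rho(1)\rho'(1)-\gamma\quad\text{and}\quad
\Lambda(1_S,1_{S'})\le(1+\gamma)\rho(S)\rho'(S')+e^{-1/\gamma}\ \text{ for all }S,S'.
\]
We call these the \emph{lower} and the \emph{upper} condition. For $0\le f,f'\le t$ they imply
\begin{equation}\label{eq-her}
-5t^2\lambda^2\gamma\le\Lambda(f,f')-\rho(f)\rho'(f')\le\gamma\rho(f)\rho'(f')+t^2e^{-1/\gamma}.
\end{equation}
The upper bound follows by bilinearity, and the lower bound by applying it to $(t-f,t)$ and
$(f,t-f')$. The next lemma adapts the positivity and decoupling arguments of~\cite{KM,KLM}.

\begin{lemma}\label{lem-dec}
Let $(\rho,\rho',\Lambda)$ be $\gamma$-regular, where $\gamma\le\eps$. There is a set
$X^*\subseteq X'$, the \emph{core}, such that $\rho'(X'\setminus X^*)\le\gamma^{1/4}$ and, for
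every even $j$ with $2\le j\le J_1$ and every random function $g\ge0$ on $X$,
\[
\Ex\sum_{v\in X^*}\rho'(v)\,\rho\bigl(g(1-\Lambda_v)\bigr)_+^j
\le\gamma^{j/30}\|\Ex g^{\otimes j}\|,
\]
where the norm is that of $L^2(\rho^{\otimes j})$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $\Ex\rho(g)^j\le\rho(1)^{j/2}\|\Ex g^{\otimes j}\|$. This settles the case
$\rho(1)\le\gamma^{1/10}$, with $X^*=X'$. Otherwise, let $d_v=\rho(\Lambda_v)/\rho(1)$ and
$X^*=\{v:|d_v-1|\le\sqrt\gamma\}$. Regularity gives $\sum_v\rho'(v)|d_v-1|\le\gamma^{4/5}$, so
$X^*$ is large enough.

For $v,v'\in X^*$, let $k_v=1-\Lambda_v/d_v$ and $c(v,v')=\rho(k_vk_{v'})/\rho(1)$. Then
\[1+c(v,v')=\frac{\rho(\Lambda_v\Lambda_{v'})}{\rho(1)d_vd_{v'}}\in[0,2e^{2E}].\]
By \eqref{eq-her} with $f=\Lambda_v$, for each $v$ the points $v'$ with $c(v,v')>4\sqrt\gamma$
have measure at most $e^{-1/(2\gamma)}$. Let $M_i$ be the integral of $c^i$ over $X^*\times X^*$
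and let $j'=\lfloor\gamma^{-1/2}\rfloor$. It follows that $\sum_i\binom{j'}iM_i\le100\lambda^2$.
As $c$ is positive semidefinite, every $M_i$ is nonnegative. Therefore
$M_j\le100\lambda^2(j/j')^j\le\gamma^{2j/5}$. By Cauchy--Schwarz,
\[
\Ex\sum_{v\in X^*}\rho'(v)\rho(gk_v)^j
=\Bigl\langle\Ex g^{\otimes j},\sum_{v\in X^*}\rho'(v)k_v^{\otimes j}\Bigr\rangle
\le\|\Ex g^{\otimes j}\|(\lambda^jM_j)^{1/2}.
\]
The lemma follows, since $\rho(g(1-\Lambda_v))\le\sqrt\gamma\rho(g)+2|\rho(gk_v)|$.
\end{proof}

Consider a random pair together with some additional data, some outcomes of which are declared
\emph{dead}. The \emph{price} of a dead outcome is $E$. The price of any other outcome is the
mutual information of the pair conditioned on that outcome.

\begin{lemma}\label{lem-spread}
Let a random pair have marginals $\rho,\rho'$ and mutual information $I$, and let $0<\gamma<1$.
There exists $m\in[0,1]$ with both of the following properties.
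\begin{itemize}
\item[(a)] Some kernel $\Lambda\le e^{E+1}$ vanishes outside the support of the pair, satisfies the
upper condition for $\gamma$, and has $\Lambda(1,1)=1-m$ and
$(\rho\otimes\rho')(\Ent\Lambda)\le\min(8I+2m,E+2)$.
\item[(b)] Some random variable $Y$ with at most $e^{2/\gamma}$ values has expected price at most
$I-\gamma^2m/25$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g$ be the density of the pair with respect to $\rho\otimes\rho'$. Remove the set $T_0$ of
pairs with $g>e^{E+1}$. While some rectangle $S_i\times S_i'$ violates the upper condition, remove
the set $T_i$ of its remaining pairs. This takes at most $e^{1/\gamma}$ steps. Let $m$ be the
removed probability and $\Lambda$ what remains of $g$. Since $1\le2g+7\Ent g$, the removed pairs
have product measure at most $2m+7I$, and (a) follows.

Put $p=\gamma/10$. If the pair lies in $T_i$, let $Y=i$ with probability $p$; in all other cases
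let $Y=*$. The value $0$ is dead. For every $i$, the price of $i$ is at most
$\Ex[\log g\mid Y=i]-\log(1+\gamma)$. For $i\ge1$, this follows by bounding mutual information by
the relative entropy to $\rho\otimes\rho'$ conditioned on $S_i\times S_i'$. Comparing with
$\rho\otimes\rho'$ itself, the value $*$ contributes at most
\[
\Ex[1_{Y=*}\log g]+m(1-p)\log(1-p)-(1-pm)\log(1-pm)\le\Ex[1_{Y=*}\log g]+mp^2.
\]
The expected price is thus at most $I-pm\log(1+\gamma)+mp^2\le I-\gamma^2m/25$.
\end{proof}

\subsection{Clusters}

We use an indexed family of sets of colors, called \emph{clusters}, and a graph on the clusters,
whose edges are called \emph{links}. Each cluster $C$ also has a set $Z(C)$ of colors that it
\emph{guards}. Two clusters are \emph{near} if they are equal or linked. Two colors are
\emph{close} if they lie in near clusters, and \emph{doubly close} if this ordered pair of
clusters is not unique. An edge of $H$ is \emph{guarded} if it joins some $C$ to $Z(C)$. For a
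link $e=CC'$, put $\omega_e=w_0(C)w_0(C')$. Sums over links include both orientations.

\begin{lemma}\label{lem-clusters}
There are clusters, links, guarded sets, and a set of \emph{good} colors of weight at least
$(1-\xi)n$, with the following properties. Let $B$ consist of the unguarded edges of $H$ between
good colors that are not close.
\begin{itemize}
\item[(C1)] Each color is in at most $K$ clusters, and $\sum_e\omega_e\le Kn$. Each cluster $C$
meets each list at most once, has $e^{-KR}\le w_0(C)\le e^{-R/2}$, and is linked to clusters of
total weight at most $K$. The set $Z(C)$ has weight at most $\lambda K_1$ and is disjoint from
all clusters near $C$.
\item[(C2)] Every family $\mathcal S$ of at least two clusters has
$w_0(\bigcap\mathcal S)\le e^{2-R}\prod_{C\in\mathcal S}w_0(C)$.
\item[(C3)] A good color lies in no two linked clusters, and in at most $K_1$ clusters with
$Z(C)\ne\emptyset$. The clusters guarding it have total weight at most $K_1$.
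\item[(C4)] Call two good colors \emph{twins} if their common neighbors in $B$ have weight more
than $\delta$, or their common guards have total weight more than $\delta_1$. If $v$ is good and
$\mathcal S$ is a possibly empty family of clusters containing $v$, then the twins of $v$ in
$\bigcap\mathcal S$ have weight at most $Ke^{-R}\prod_{C\in\mathcal S}w_0(C)$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider all systems in which each color is in at most $K$ clusters, and each cluster is
non-empty, meets each list at most once and has weight at most $e^{-R/2}$. We allow loops as
links. We also equip each cluster with a set $U(C)$ of colors such that $Z(C)\subseteq N_H(U(C))$.
An edge is \emph{covered} if it is guarded or joins linked clusters. Let
$\phi(t)=t(1+R^{-1}\log(1/t))$, and choose a system minimizing the weight of uncovered edges plus
\[
\delta^2\sum_Cw_0(C)\bigl(|U(C)|+w_0(Z(C))\bigr)+\delta_1^2\sum_e\omega_e
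+\delta_1^2\sum_C\phi(w_0(C)).
\]
The empty system shows that the minimum is at most $\lambda n$.

To \emph{merge} a family $\mathcal S$ on a set $X\subseteq\bigcap\mathcal S$, remove $X$ from the
members of $\mathcal S$ and add $X$ as a cluster. The new cluster inherits all their links and
the unions of their sets $U$ and $Z$. Equivalently, split each member in two and identify the
copies of $X$. Only the last term of the objective can increase. By concavity of $\phi$, it
changes by at most
\begin{equation}\label{eq-merge}
\frac{\delta_1^2w_0(X)}R\Bigl(R-|\mathcal S|(R-1)
+\log\frac{\prod_{C\in\mathcal S}w_0(C)}{w_0(X)}\Bigr).
\end{equation}
Taking $X=\bigcap\mathcal S$ gives (C2).

Call $v$ good if it lies in no two distinct linked clusters, its guards have total weight at most
$K_1$, $\sum_{C\ni v}|U(C)|\le K_1$, and
\[\sum_{C\ni v}\Bigl(1+R^{-1}\log(1/w_0(C))+\sum_{C'\text{ linked to }C}w_0(C')\Bigr)\le K-1.\]
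By (C2) and Markov's inequality, the other colors have weight at most $\xi n$. The final system
is obtained by discarding the clusters without a good color, discarding loops, and removing from
each $Z(C)$ the colors of clusters near $C$. Then (C1) and (C3) hold, and all edges of $B$ are
uncovered in the optimal system.

Suppose that (C4) fails. Colors in one list have disjoint neighborhoods. Hence each list contains
at most $\lambda/\delta$ twins of $v$ of the first kind, and at most $K_1^2/\delta_1$ of the second
kind. We can thus find a set $X\subseteq\bigcap\mathcal S$ of twins of one kind that meets each
list at most once and satisfies $e^{-R}\prod_{\mathcal S}w_0(C)\le w_0(X)\le e^{-R/2}$. Merge
$\mathcal S$ on $X$ in the optimal system. By \eqref{eq-merge}, this costs at most
$2\delta_1^2w_0(X)$.

For twins of the first kind, add $v$ to $U(X)$ and $N_H(v)$ to $Z(X)$. This costs at most
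$\delta^2(1+\lambda)w_0(X)$ and covers new edges of weight at least $\delta w_0(X)/2$. For twins of
the second kind, link $X$ to all guards of $v$ and remove $X$ from their guarded sets. This costs
at most $2\delta_1^2K_1w_0(X)$ and saves at least $\delta^2\delta_1w_0(X)/2$. In both cases the
objective decreases, a contradiction.
\end{proof}

\subsection{Couplings between clusters}

For a link $e=CC'$, let $A_e\subseteq C\times C'$ be the set of edges of $H$ whose ends are not
doubly close. Each ordered edge is in at most one $A_e$. For distributions $\rho$ on $C$ and
$\rho'$ on $C'$, let
\[
\df(\rho,\rho')=\max_{S,S'}\Bigl(\rho(S)+\rho'(S')-1
-e^\tau(\rho\otimes\rho')\bigl((S\times S')\setminus A_e\bigr)\Bigr).
\]
This is convex in each argument. A \emph{flow} is a measure vanishing on $A_e$ with marginals at
most $\rho$ and $\rho'$. By the max-flow min-cut theorem, the largest mass of a flow that is at
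most $e^\tau\rho\otimes\rho'$ equals $1-\df(\rho,\rho')$. The following lemma is the only place
where we use non-edge-richness.

\begin{lemma}\label{lem-hall}
Partition each cluster arbitrarily. Then
$\sum w_0(P)w_0(P')\df(u_P,u_{P'})=O(\lambda^2n/\tau)$, where the sum is over the pairs of parts
of linked clusters such that both parts have weight at least $e^{-R^2}$.
\end{lemma}
\begin{proof}
In this proof we refer to these parts as clusters, with the inherited links and sets $A_e$. Put
$\zeta=1/R$, $\gamma=R^4$ and $N=R^{11}$.

\emph{Pinning.} For $x\in V(G)$, let $\sigma_x$ give mass $1/\ell$ to each cluster meeting $L(x)$.
A \emph{sample} from $x$ is drawn from $\sigma_x/K$, and is void with the remaining probability.
This channel has complexity at most $2R^2$, since $\sigma_x(C)$ is at most $\lambda e^{R^2}$ times
its average over $x$. Up to an error $\zeta$, a Poisson process of intensity $s\sigma_x$ with
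$s\le N$ can be generated from $2KN$ samples.

Let $x$ be uniform, let $U_1,U_2,\dots$ be independent samples from $x$, and let $Y$ consist of
$2KN$ further samples. By the chain rule, $\sum_iI(U_{i+1};Y\mid U_{\le i})\le4KNR^2$. Hence there is
$i\le R^{30}$ such that, given $\Theta=U_{\le i}$, any $2KN$ further samples are on average within
$\zeta$ of being independent. Write $\bar\sigma_\Theta=\Ex[\sigma_x\mid\Theta]$. Then, for $s\le N$,
\begin{equation}\label{eq-pin}
\text{$(\Theta,\mathrm{Poisson}(s\sigma_x))$ is within $O(\zeta)$ of
$(\Theta,\mathrm{Poisson}(s\bar\sigma_\Theta))$.}
\end{equation}

\emph{Reformulation.} Generate $\Theta$ from the vertex whose list contains a uniform color of $C$,
and let $u_{C,\Theta}$ be the distribution of this color given $\Theta$. By convexity, it suffices
to bound the expectation of $\df(u_{C,\Theta},u_{C',\Theta'})$, with $\Theta,\Theta'$ generated
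independently in this way. For each link and all $\Theta,\Theta'$, fix optimal sets $S,S'$ inside
the supports. Call the oriented link $CC'$ \emph{selected} if the deficiency is positive and
$u_{C',\Theta'}(S')\ge1/2$. If the deficiency is positive, at least one orientation is selected.
By optimality, each $v\in S$ is $A_e$-adjacent to all of $S'$ except for measure $e^{-\tau}$.
So for a selected link,
\begin{equation}\label{eq-quarter}
\text{the $A_e$-neighbors of each $v\in S$ have $u_{C',\Theta'}$-measure at least $1/4$.}
\end{equation}

Now take vertices $x,y$ and generate $\Theta$ from $x$ and $\Theta'$ from $y$. Consider the selected
links $CC'$ such that $C$ meets $L(x)$ in a color $v$ and $C'$ meets $L(y)$ in a color $z$. Let
$\ell\alpha$, $\ell\beta$, $\ell\kappa$ and $\ell\nu$ count those with, respectively,
\[
v\in S;\qquad z\notin S';\qquad v\in S,\ z\notin S';\qquad(v,z)\in(S\times S')\setminus A_e.
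\]
Write $\Ex_0$ and $\Ex_\mu$ for expectations when $(x,y)$ has distribution $u\otimes u$ and $\mu$.
The sum in the lemma is at most $(2n^2/\ell)\,\Ex_0(\alpha-\beta-e^\tau\nu)$. If $x$ and $y$ are
non-adjacent, then $\alpha=\kappa+\nu$. By (N1), the density of $\mu$ exceeds $e^t$ with
$\mu$-probability at most $(\lambda+1)/t$, and so
$\Ex_\mu\min(\nu,4)\le e^\tau\Ex_0\nu+O(\lambda/\tau)$. It remains to prove
\begin{equation}\label{eq-goal}
\Ex_0\alpha\le\Ex_\mu\min(\alpha,4)+O(\zeta)\quad\text{and}\quad
\Ex_\mu\min(\kappa,4)\le\Ex_0\beta+O(\zeta).
\end{equation}

\emph{The first inequality.} Given $x,\Theta,\Theta'$, say that $C$ \emph{answers} $C'$ if $CC'$ is
selected and its set $S$ meets $L(x)$. A color has at most one neighbor in $L(x)$, so by
\eqref{eq-quarter} each $C'$ has at most four answers. Draw a Poisson process of \emph{questions}
with intensity $4\gamma\sigma_y$. Each question returns at most one answer, each with probability
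$1/4$. Let $\mathcal A$ be the multiset of returned answers. Its size is Poisson with mean
$\gamma\alpha\le4\gamma K$.

In the \emph{ideal experiment}, $(x,y)$ has distribution $u\otimes u$ and the questions have
intensity $4\gamma\bar\sigma_{\Theta'}$. By (N2) and \eqref{eq-pin}, the distributions of
$(x,\Theta,\Theta',\mathcal A)$ under $\mu$ and in the ideal experiment are within $O(\zeta)$. In the
latter, given $x,\Theta,\Theta'$, the process $\mathcal A$ is Poisson with some intensity
$\gamma\bar\alpha$, and $\Ex\bar\alpha(1)=\Ex_0\alpha$. For $z\in C'\cap L(y)$ we have
$\bar\sigma_{\Theta'}(C')u_{C',\Theta'}(z)=\Pr[y\mid\Theta']/\ell$. Using \eqref{eq-quarter} and the
fact that the edges between two lists form a matching, we obtain
\[\bar\alpha\le4\sigma_x\qquad\text{and}\qquad\bar\alpha(1)\le4.\]
Comparing the expectations of $\min(|\mathcal A|/\gamma,4)$ in the two experiments gives the first
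inequality in \eqref{eq-goal}.

\emph{The second inequality.} Given $y,\Theta,\Theta'$, let $m(C)$ be the number of selected links
$CC'$ such that $C'\setminus S'$ meets $L(y)$. This does not depend on $x$, and $\beta=\sigma_x(m)$.
Put $\bar\beta=\bar\sigma_\Theta(m)$, so that $\Ex_0\bar\beta=\Ex_0\beta$. For a multiset
$\mathcal D$ of clusters, let
\[
F_\Theta(\mathcal D)=\Ex_{y,\Theta'}\Bigl[e^{-\gamma\bar\beta}
\prod_{C\in\mathcal D}\bigl(1+\gamma m(C)/N\bigr)\Bigr],
\]
where $y$ is uniform. This function is increasing, and it has mean $1$ on a Poisson process of
intensity $N\bar\sigma_\Theta$.

Let $\mathcal D$ be an additional independent Poisson process of intensity $N\sigma_x$. In the ideal
experiment, given $x,\Theta,\Theta'$, the relative entropy of $\mathcal A\cup\mathcal D$ to
$\mathcal D$ is at most $\sum_C(\gamma\bar\alpha(C))^2/(N\sigma_x(C))\le16\gamma^2/N$. By
\eqref{eq-pin} and Markov's inequality, $F_\Theta(\mathcal A\cup\mathcal D)\le1/\zeta$ with
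probability $1-O(\zeta)$. The same therefore holds under $\mu$.

We now work under $\mu$. Let $\mathcal K\subseteq\mathcal A$ consist of the answers coming from links
counted by $\kappa$. Given $x,y,\Theta,\Theta'$, it is a Poisson process of total intensity
$\gamma\kappa$, with intensity at most $\gamma m(C)\sigma_x(C)$ at each $C$. Hence the density of
$\mathcal K\cup\mathcal D$ with respect to the distribution of $\mathcal D$ is at most
$e^{-\gamma\kappa}\prod(1+\gamma m(C)/N)$. Consider the event that $\kappa\ge\bar\beta+\zeta$, the
density of $\mu$ at $(x,y)$ is at most $e^{R^2}$, and $F_\Theta(\mathcal K\cup\mathcal D)\le1/\zeta$.
Its probability is at most
\[
e^{R^2-\gamma\zeta}\,\Ex\bigl[F_\Theta(\mathcal D)1_{F_\Theta(\mathcal D)\le1/\zeta}\bigr]\le\zeta.
\]
The last two conditions hold with probability $1-O(\zeta)$, and so $\kappa<\bar\beta+\zeta$ with
probability $1-O(\zeta)$. By (N2) applied to $\Theta$, we have
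$\Ex_\mu\min(\bar\beta,4)\le\Ex_0\beta+O(\zeta)$. This proves \eqref{eq-goal}.
\end{proof}

Most links may carry very few edges, and for those we need couplings close to the product measure.

\begin{lemma}\label{lem-dilute}
If $d=(\rho\otimes\rho')(A_e)$, then $\rho$ and $\rho'$ have a coupling $\pi$ with
$\KL(\pi\|\rho\otimes\rho')=O(\tau(d+e^{-\tau}))$ and $\pi(A_e)\le\df(\rho,\rho')+e^{-\tau}$.
\end{lemma}
\begin{proof}
Densities are taken with respect to $\rho\otimes\rho'$. We first find a flow of mass at least
$1-\df(\rho,\rho')$ whose density is at most $e^\tau$ and is within $O(d)$ of $1$ in $L^1$. If
$d>10^{-3}$, a maximum flow will do.

Otherwise, call a color \emph{heavy} if its $A_e$-neighbors have measure more than $1/10$. The
heavy colors have measure at most $10d$ on each side. Keep the part of a maximum flow that touches
heavy colors. Let $a\le\rho$ and $a'\le\rho'$ be the remaining capacities of the other colors; both
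have mass at least $1-30d$. Add the flow $\nu$ obtained by restricting $a\otimes a'$ to the
complement of $A_e$. It has mass at least $1-61d$.

Pair up as much of the unused capacity in $a$ and $a'$ as possible; its mass is at most $61d$.
For each resulting pair $(v,z)$, draw $(v_1,z_1)$ from $\nu$ conditioned on
$(v,z_1),(v_1,z)\notin A_e$, an event of $\nu$-measure at least $1/2$, and replace $(v_1,z_1)$ by
these two pairs. This removes at most $122d\,\nu\le\nu$ and adds density at most $4$. It exhausts
$a$ or $a'$, so the resulting flow has at least the mass of the maximum flow.

Multiply the flow by $1-e^{-\tau}$, and complete it to a coupling by the normalized product of the
missing marginals. The density $g$ satisfies $g\le2e^\tau$ and $\|g-1\|_1=O(d+e^{-\tau})$. The lemma
follows from $\Ent g\le|g-1|\max(1,\log g)$.
\end{proof}

\begin{lemma}\label{lem-coupl}
There are couplings $\pi_e$ of $u_C$ and $u_{C'}$, one for each link $e=CC'$, such that
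\begin{equation}\label{eq-cost}
\sum_e\omega_e\bigl(\KL(\pi_e\|u_C\otimes u_{C'})+E\pi_e(A_e)\bigr)\le\xi En,
\end{equation}
and the following holds. Give each cluster a channel with at most $e^h$ outputs. Draw $(v,z)$ from
$\pi_e$, and let $d_e$ be the distance of the pair (output at $v$, $z$) from the product of its
marginals. Then $\sum_e\omega_ed_e\le n/h$.
\end{lemma}
\begin{proof}
Given partitions of the clusters into at most $e^{h^4}$ parts each, consider the couplings whose
restriction to each pair of parts $P,P'$ is $u_C(P)u_{C'}(P')$ times a coupling of $u_P$ and
$u_{P'}$. Let $(\pi_e)$ minimize the left side of \eqref{eq-cost} among them. The minimum is at
most $\xi En$. Indeed, use Lemmas~\ref{lem-hall} and~\ref{lem-dilute} for parts of weight at least
$e^{-R^2}$. The other parts form a fraction less than $e^{-R}$ of each cluster, and for them we use
product couplings.

Start with trivial partitions, and suppose the second conclusion fails. By convexity, it fails for
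deterministic channels. Refine the partitions by their outputs, and let $(\pi_e')$ be the new
minimizer, for which all $d_e$ vanish. The objective is a relative entropy up to a constant. By the
Pythagorean inequality for its minimizer on a convex set~\cite{Csi}, the minimum grows by at least
\[\sum_e\omega_e\KL(\pi'_e\|\pi_e)\ge2\sum_e\omega_ed_e^2\ge n/(Kh^2).\]
Thus the procedure stops in fewer than $h^3$ steps.
\end{proof}

\subsection{Labels and witnesses}

Put $p_C=w_0(C)/\theta_1$ and $D=2K/\theta_1$. We are going to activate each cluster with
probability $p_C$. By (C1) and Chernoff's inequality, a cluster has more than $D$ active neighbors
with probability $e^{-\Omega(D)}$.

\begin{lemma}\label{lem-wit}
There are independent random \emph{seeds}, one for each cluster and one for each link, with the
following properties. The seed of $C$ makes $C$ \emph{active} with probability $p_C$.
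\begin{itemize}
\item[(W1)] The seeds of the clusters near $C$ and of the links at $C$ determine a function
$\rho_C:C\to[0,e^h]$ with $u_C(\rho_C)\le4$. The average of $\rho_C(v)$ over the link seeds depends
only on the seed of $C$, and it has expectation $1$ given that $C$ is active.
\item[(W2)] If both ends of $e=CC'$ are active, the seeds listed for $C$ and $C'$ make $e$ either
\emph{dead} or \emph{live}. A live link has a kernel $\Lambda_e$, vanishing on $A_e$, such that
$(\rho_Cu_C,\rho_{C'}u_{C'},\Lambda_e)$ is $\sqrt{\eps_2}$-regular.
\item[(W3)] Let $c_e=(\rho_Cu_C\otimes\rho_{C'}u_{C'})(\Ent\Lambda_e)$ if $e$ is live, and $c_e=E$ if
it is dead. Then $\sum_e\omega_e\Ex[c_e\mid C,C'\text{ active}]=O(\xi En)$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Schemes.} A \emph{scheme} consists of a channel on each cluster, whose output is a
\emph{label}, and of the following experiment for each link $e=CC'$. Draw $(v,z)$ from $\pi_e$,
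generate their labels $\alpha,\alpha'$ independently, and then generate a \emph{witness} $W$ from
$(v,\alpha,z,\alpha')$. Some witnesses are dead, and $W$ must be dead whenever $(v,z)\in A_e$. Write
$P$ for probabilities in this experiment. The price of the scheme is the sum over $e$ of $\omega_e$
times the expected price of $(\alpha,\alpha',W)$.

Start with constant labels, and let $W$ only record whether $(v,z)\in A_e$. The entropy of $W$ is
at most $E\pi_e(A_e)+e^{-E}$, so by \eqref{eq-cost} the price is at most $3\xi En$.

An \emph{environment} $\mathcal R$ independently activates each cluster $C$ with probability $p_C$,
and gives it an independent label $\beta_C$, distributed as the label of a uniform color of $C$.
The \emph{context} of a color $v\in C$ with label $\alpha$ contains, for each active neighbor $C''$
of $C$, an independent sample from the distribution $P(W\mid v,\alpha,\beta_{C''})$ for the link
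$CC''$. If the condition has probability zero, we use $P(W\mid\alpha,\beta_{C''})$, and if that is
undefined as well, we define it to be a fixed dead witness. If $C$ has more than $D$ active
neighbors, the context is empty. We add to the experiment for $e$ an independent environment and
the contexts $\Gamma,\Gamma'$ of $v,z$.

For a fixed environment, appending the contexts to the labels gives a new scheme. By the data
processing inequality, its price is not larger. Apply the following operations as long as possible.
\begin{itemize}
\item[(i)] If $\sum_e\omega_eI(\Gamma';v,\alpha,W\mid\alpha',\mathcal R)>\eta n$, fix an environment
for which this inequality holds, and append the contexts to the labels.
\item[(ii)] Apply Lemma~\ref{lem-spread} with $\gamma=\eps_2$ to the pair $(v,z)$ conditioned on
$(\mathcal R,\alpha,\alpha',W,\Gamma,\Gamma')$, putting $m=0$ if $W$ is dead. If
$\sum_e\omega_e\Ex m>\eta n$, fix an environment for which this holds, append the contexts to the
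labels, and append $Y$ to the witness.
\end{itemize}
Operation (ii) lowers the price by at least $\eps_2^2\eta n/25$. So it is applied at most
$\eta^{-3/2}$ times, and witnesses have at most $\exp(\eta^{-2})$ values. Consider a run of
consecutive operations (i), starting with labels $\alpha_0,\alpha_0'$. The contexts of $v$ are
generated from $(v,\alpha_0)$ independently of everything else. Hence, by the chain rule, the terms
for $e$ in this run add up to at most
\[I(z;v,\alpha_0,W\mid\alpha_0')\le I(z;v)+\eta^{-2}.\]
So a run has length at most $\eta^{-4}$. The procedure therefore stops, with labels that have at
most $\exp(\eta^{-9})$ values. Fix the final scheme.

\emph{Near independence.} Below, ``nearly'' refers to errors $\zeta_e$ in distance with
$\sum_e\omega_e\zeta_e=O(\eta^{1/3}n)$. By Lemma~\ref{lem-coupl} and by Pinsker's inequality applied
to (i), the following statements and their mirror images hold, even with total error
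$O(\sqrt{K\eta}\,n)$.
\begin{itemize}
\item[(a)] $\alpha'$ is nearly independent of $(v,\alpha)$.
\item[(b)] Given $(\alpha',\mathcal R)$, the context $\Gamma'$ is nearly independent of
$(v,\alpha,W,\Gamma)$.
\end{itemize}
We deduce a third statement.
\begin{itemize}
\item[(c)] Given $(\alpha,\mathcal R)$, the context $\Gamma$ nearly has the product distribution
$\prod_{C''}P(W\mid\alpha,\beta_{C''})$.
\end{itemize}
Indeed, condition on a neighbor $C''$ of $C$ being active. By (a), the tuple consisting of $v$,
$\alpha$, $\beta_{C''}$, the entry for $C''$ and the other entries can be replaced by the tuple
$(v,\alpha,\alpha'',W,\Gamma)$ from the experiment for $CC''$, in which $C''$ is inactive except
with probability $p_{C''}\le e^{-R/3}$. By (b), the entry for $C''$ then has the stated distribution
and is independent of the other entries, up to the error of the link $CC''$. Replace the entries one
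at a time. The error of $CC''$ is counted with the factor $p_{C''}$, so by (C1) the total error
grows by a factor $O(D)$. This proves (c).

\emph{The seeds.} The cluster seeds form an environment. The seed of $e=CC'$ draws a witness $W_e$
from $P(W\mid\beta_C,\beta_{C'})$. For $v\in C$, put
\[
a_C(v)=\frac{P(\beta_C\mid v)}{P(\beta_C)},\qquad
g_C(v)=a_C(v)\prod_{\substack{e=CC''\\C''\text{ active}}}
\frac{P(W_e\mid v,\beta_C,\beta_{C''})}{P(W_e\mid\beta_C,\beta_{C''})}.
\]
The average of $g_C$ over the link seeds is $a_C$, and $\Ex a_C(v)=1$.

Condition on both ends of $e=CC'$ being active. The other cluster seeds, the two labels, $W_e$, and
the witnesses of the remaining links from $C$ and $C'$ to active clusters form data of the same
type as $(\mathcal R,\alpha,\alpha',W,\Gamma,\Gamma')$. By (a)--(c), they have nearly the same
distribution. Multiplying their distribution by $u_C(v)g_C(v)$ gives the measure
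\[
P(\mathcal R)\,u_C(v)P(\alpha\mid v)\,P(\alpha')\,P(W\mid v,\alpha,\alpha')\,
P(\Gamma\mid v,\alpha,\mathcal R)\prod_{C''}P(\Gamma'_{C''}\mid\alpha',\beta_{C''}).
\]
Again by (a)--(c), this is nearly the joint distribution of $v$ and the data in the experiment for
$e$. Let $\hat\rho,\hat\rho'$ be the distributions of $v$ and $z$ in that experiment, conditioned
on the data produced by the seeds. We conclude that
\begin{equation}\label{eq-post}
\sum_e\omega_e\Ex\|g_Cu_C-\hat\rho\|_1=O(\eta^{1/3}n).
\end{equation}

Next we truncate $g_C$ without changing its mean. Let $\chi_0$ indicate that $P(\beta_C)\ge e^{-h/2}$.
Let $\chi$ indicate that, in addition, $g_C\le e^{h/2}$ everywhere and $u_C(g_C)\le2$. Put
\[
\bar a=\chi_0a_C+1-\Ex[\chi_0a_C],\qquad
\rho_C=\chi g_C+\bigl(\bar a-\Ex[\chi g_C\mid\text{cluster seeds}]\bigr).
\]
The term in parentheses is nonnegative and (W1) holds. If $C$ has at most $D$ active neighbors, then
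the denominator of $g_C$ is the probability of the realized one among at most $e^{h/4}$ outcomes. So
it is below $e^{-h/2}$ with probability at most $e^{-h/4}$. Also, $u_C(g_C)>2$ implies
$\|g_Cu_C-\hat\rho\|_1>1$. Hence \eqref{eq-post} holds for $\chi g_C$. The added term has expected
mass $1-\Ex u_C(\chi g_C)$, so \eqref{eq-post} holds for $\rho_C$ as well.

Declare $e$ live if the data have positive probability in the experiment for $e$, the witness is
not dead, $m\le\eps_2$, and $\|\rho_Cu_C-\hat\rho\|_1\le\eps_2$ at both ends. Let $\Lambda_e$ be the
kernel from Lemma~\ref{lem-spread}(a), set to zero at the colors of either end where
$\rho_Cu_C>2\hat\rho$. These colors have $\rho_Cu_C$-measure at most $2\eps_2$, so (W2) follows from
\eqref{eq-her} with $t=2$. For a live link, $c_e=O(\min(\text{price},E)+\eps_2)$. Since the scheme has
price at most $3\xi En$ and (ii) does not apply, Markov's inequality gives (W3).
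\end{proof}

\subsection{Slots}

Choose the seeds, and call the active clusters \emph{slots}. Let $\phi_C=\rho_C/p_C$ if $C$ is
active and $\phi_C=0$ otherwise. Put
\[w_1(v)=w_0(v)\prod_{C\ni v}\phi_C(v)\]
for good $v$, and $w_1(v)=0$ otherwise. We use two facts repeatedly. Let $\mathcal F$ be a family of
at most $h$ clusters.
\begin{itemize}
\item[(F1)] If $C$ is not near any member of $\mathcal F$, then $\phi_C(v)$ has mean $1$ given all
seeds that determine $\phi_{C'}$ for $C'\in\mathcal F$. This follows from (W1). In particular,
$\Ex w_1(v)=w_0(v)$ for good $v$.
\item[(F2)] Give $v$ the weight $w_0(v)\prod_{C\in\mathcal F,\,v\in C}w_0(C)^{-1}$. The colors lying
in two clusters near members of $\mathcal F$ have total weight at most $e^{-R/2}$. Consequently,
each member of $\mathcal F$ has weight at most $2$.
\end{itemize}
To see (F2), sum (C2) over the two clusters and the subfamily of $\mathcal F$ containing $v$. By
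(C1), the result is at most $e^{2-R}h^2(K+1)^2(h+1)^K$. The weights in (F2) arise because each
occurrence of $\phi_C$ in a product contributes a factor of at most $e^h$ to the expectation, and each
repeated occurrence contributes a further factor $1/p_C\le1/w_0(C)$.

\begin{lemma}\label{lem-tail}
Let $0\le f\le1$ be supported on good colors. Then
\[\Ex\bigl(w_1(f)-(1+\delta)w_0(f)-\delta\bigr)_+\le\exp(-\theta_1^{-1/2})\,w_0(f).\]
This remains true given all seeds except those of the clusters meeting the support of $f$ and of
the links at them.
\end{lemma}
\begin{proof}
Expand $\prod_{C\ni v}\phi_C=\sum_T\prod_{C\in T}(\phi_C-1)$. This gives $w_1(f)=w_0(f)+(Y-\Ex Y)+Q$,
where $Y=\sum_CY_C$, $Y_C=w_0(f\phi_C)\in[0,4\theta_1]$, and $Q$ collects the terms with $|T|\ge2$. By
(F1), the terms for $(v,T)$ and $(v',T')$ are orthogonal unless every cluster of $T'$ is near one of
$T$. By (F2), $\Ex Q^2\le e^{-R/3}w_0(f)$, and so $\Ex(Q-\delta/2)_+\le e^{-R/4}w_0(f)$.

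Given the cluster seeds, each link seed affects at most two variables $Y_C$. In this situation,
Finner's inequality~\cite{Fin} states that $\Ex e^{\beta Y}\le\prod_C(\Ex e^{2\beta Y_C})^{1/2}$. The
conditional means of the $Y_C$ are independent by (W1). Using $e^t\le1+t+t^2$ twice, we obtain
\[\Ex e^{\beta Y}\le\exp\bigl(\beta(1+20\beta\theta_1)\Ex Y\bigr)\qquad\text{for }\beta=\delta/(20K\theta_1).\]
As $\Ex Y\le Kw_0(f)$, the variable $X=Y-\Ex Y-\delta w_0(f)$ has $\Ex e^{\beta X}\le1$ and
$X\ge-2Kw_0(f)$. Hence $\Ex(e^{\beta X}-1)_+\le2\beta Kw_0(f)$, and thus
$\Ex(X-\delta/2)_+\le2Ke^{-\beta\delta/2}w_0(f)$.
\end{proof}

\begin{lemma}\label{lem-pop}
Given that $C$ is active, $w_1(C)\le5\theta_1$ except with probability $e^{-R/4}$. Given that both
ends of $e=CC'$ are active, except with probability $e^{-R/4}$, either $e$ is dead or
$(w_1|_C/\theta_1,w_1|_{C'}/\theta_1,\Lambda_e)$ is $\eps_1$-regular.
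\end{lemma}
\begin{proof}
Let $t=\eps_1^{-3}$. Let $F$ be a function of at most $2t$ colors, each from $C$ or $C'$, that is
bounded by $e^h$ and determined by the seeds in (W2). Consider the integral of $F$ with respect to
$w_1/\theta_1$, and its \emph{ideal} integral with respect to $\rho_Cu_C$ and $\rho_{C'}u_{C'}$
restricted to good colors. We claim that
\begin{equation}\label{eq-transfer}
\text{the difference of the two integrals has second moment at most $e^{-R/3}$.}
\end{equation}
Expand the square. By (F1), a tuple of colors contributes zero unless one of its colors has a
second cluster near $C$, $C'$, or a cluster of an earlier color. Summing over the colors in reverse
order and using (F2), these tuples contribute at most $e^{O(tKh)-R/2}$. This proves
\eqref{eq-transfer}. The same argument applies to one cluster, and $F=1$ gives the first statement.

Suppose $e$ is live. By \eqref{eq-her}, the ideal measures form an $\eps_2^{1/3}$-regular triple with
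$\Lambda_e$. Applying \eqref{eq-transfer} to $F=1-\Lambda_e$ gives the lower condition. Next let
$F=\prod_{i,j\le t}\Lambda_e(z_i,v_j)$. Removing the factors one at a time using \eqref{eq-her}, we
see that its ideal integral is at most $2\cdot4^{2t}$. So its actual integral is at most $5^{2t}$,
except with probability $e^{-R/3}$. Suppose a rectangle has measure $a$ and $\Lambda_e$ has mean $d$
on it. H\"older's inequality gives $a^td^{t^2}\le5^{2t}$. If $a\ge e^{-2/\eps_1}$, then
$d\le1+\eps_1$. Otherwise $ad\le e^{-1/\eps_1}$.
\end{proof}

Declare dead all links for which a conclusion of Lemma~\ref{lem-pop} fails. A pair of colors is
\emph{exceptional} if they are doubly close, or their common neighbors in $B$ have $w_1$-weight
more than $3\delta$, or more than $2\delta_1/\theta_1$ slots guard both.

\begin{lemma}\label{lem-exc}
The expected $w_1$-weight of exceptional pairs is at most $\exp(-\theta_1^{-1/3})n$.
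\end{lemma}
\begin{proof}
Doubly close pairs and twins contribute at most $e^{-R/3}n$, by (F2) and (C4). For another pair
$v,z$, let $c(v,z)$ be the $w_0$-weight of their common neighbors in $B$ plus the total weight of
their common guards. Neither these guards nor the clusters of these neighbors are near a cluster of
$v$ or $z$. By Lemma~\ref{lem-tail} and Chernoff's inequality, given $w_1(v)w_1(z)$, the pair is
therefore exceptional with probability at most $c(v,z)\exp(-\theta_1^{-2/5})$.

It remains to note that $\sum_zc(v,z)\Ex w_1(v)w_1(z)=O(K^2)w_0(v)$. Colors not close to $v$
contribute at most $(\lambda^2+\lambda K_1^2)w_0(v)$. For the close ones, we have $c(v,z)\le1$; we
apply (F1) to all clusters of $z$ but one, and use $w_0(\phi_C)\le4\theta_1$ and (C1).
\end{proof}

We define a symmetric kernel $\Lambda$ on the colors of positive weight. A close pair that is not
doubly close and belongs to a live link $e$ gets the value of $\Lambda_e$. All other close pairs are
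called \emph{dead} and get the value $0$. We put $\Lambda=0$ on $B$ and $\Lambda=1$ on all remaining
pairs. Then $\Lambda$ vanishes on every unguarded edge of $H$. Let
\[\ld(z,v)=\Ent\Lambda(z,v)+E\cdot1_{(z,v)\text{ is dead}}.\]
We have
\begin{equation}\label{eq-load}
\Ex\sum_{z,v}w_1(z)w_1(v)\ld(z,v)=O(\xi En).
\end{equation}
Indeed, $B$ contributes at most $\lambda n$, pairs in a common slot contribute $O(EK\theta_1n)$, and
doubly close pairs are negligible. The links are bounded using (W3) and \eqref{eq-transfer}.

Discard each color that lies in a slot of weight more than $5\theta_1$ or in a slot linked to more
than $D$ slots, is guarded by more than $2K_1/\theta_1$ slots, has neighbors in $B$ of weight more
than $E$, or has exceptional partners of weight more than $\exp(-\theta_1^{-1/4})$. By
\eqref{eq-transfer}, Lemma~\ref{lem-exc}, and the inequalities of Chernoff and Markov, the expected
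discarded weight is at most $\xi n$. Let $w_2$ be $w_1$ restricted to the remaining colors.

We now eliminate the guarded edges. Put $q=\theta_1/\theta$. Independently \emph{keep} each slot $s$
with $Z(s)\ne\emptyset$ with probability $q$, let $M_s$ indicate this event, and put $\theta_s=\theta$.
All other slots are kept and have $\theta_s=\theta_1$. Let
\[
w(v)=w_2(v)\prod_{s\ni v,\ Z(s)\ne\emptyset}\frac{M_s}q\prod_{s:\,v\in Z(s)}\frac{1-M_s}{1-q}.
\]
Then $w$ has conditional mean $w_2$, we have $w\le e^{\sqrt{J_1}}w_2\le\ell^{-0.99}$, and no guarded
edge has both ends of positive weight. Write $\Psi(m)=(1+m)^J-1$, and let $f_{zv}$ be $1/\delta$ times
the indicator of the common neighborhood of $z$ and $v$ in $B$.

\begin{lemma}\label{lem-slots}
For some outcome, after declaring further links dead, there is a set of \emph{usable} colors with
the following properties.
\begin{itemize}
\item[(S1)] All but at most $\ell/100$ lists contain usable colors of $w$-weight at least $3/4$.
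\item[(S2)] For each live link $e=ss'$ between kept slots, the triple
$(w|_s/\theta_s,w|_{s'}/\theta_{s'},\Lambda_e)$ is $\eps$-regular, and its core contains all usable
colors of $s'$.
\item[(S3)] Let $v$ be usable. Each slot $s\ni v$ is linked to at most $D$ slots and has
$w(s)\le\lambda\theta_s$. The colors doubly close to $v$ have weight at most $e^{-2J}$. Moreover,
\[w(\ld(\cdot,v))\le E/\lambda\qquad\text{and}\qquad\sum_zw(z)\Psi(w(f_{zv}))\le10^J.\]
\end{itemize}
\end{lemma}
\begin{proof}
First fix the seeds. Let $S$ be a tuple of at most $J_1$ colors of positive $w_2$-weight. Appending
a color $z$ multiplies $\Ex\prod_Sw$ by $w_2(z)$ times a factor. Suppose $z$ forms no exceptional pair
with $S$. If it shares no slot with $S$, the factor is at most $\exp(4J_1\delta_1/\theta)\le1+\delta$.
If it shares one slot $s$, the factor is at most $(1+\delta)\theta_s/\theta_1$. The other colors have
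total $w_2$-weight at most $2(J_1K)^2\exp(-\theta_1^{-1/4})$, since any two colors in the intersection
of two slots are doubly close, and their factor is at most $e^{\sqrt{J_1}}$. In particular, for
$|S|\le J+2$ and $0\le f\le1$,
\begin{equation}\label{eq-mom}
\Ex\Bigl[w(f)\prod_Sw\Bigr]\le\bigl((1+\delta)w_2(f)+\delta\bigr)\,\Ex\prod_Sw.
\end{equation}

Averaging over the seeds as well, we draw three conclusions. First, \eqref{eq-mom} bounds the
variance of the weight of a list $L$, and with Lemma~\ref{lem-tail} it gives
$\Ex(w(L)-1)_+=O(\sqrt\delta)$. Second, \eqref{eq-load} holds for $w$, since pairs in a common slot
now contribute $O(E(K_1\theta+K\theta_1)n)$. Third,
\[\Ex\sum_{z,v}w(z)w(v)\Psi(w(f_{zv}))\le7^Jn.\]
Here exceptional pairs are negligible. For the other pairs, use $\Psi(m)\le Jm(1+m)^{J-1}$. By
\eqref{eq-mom}, each factor $1+m$ contributes at most $6$, and the walks of length two in $B$ have
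expected weight at most $4E^2n$.

Next, fix the seeds and a live link $e=ss'$, and condition on both ends being kept. Let
$\rho=w_1|_s/\theta_1$ and write $w|_s/\theta_s=g\rho$; define $\rho'$ and $g'$ similarly. Two colors
of $s$ that do not form an exceptional pair share no other slot. So the estimates above give
$\|\Ex g^{\otimes J_1}\|\le5^{J_1}$, and hence $\Ex\rho(g)^{J_1}\le12^{J_1}$. The last bound holds for
every slot. Thus the slots with $w(s)>\lambda\theta_s$, and the pairs in links at them, have negligible
expected weight.

Suppose neither end is such a slot. Since $g,g'\le e^{\sqrt{J_1}}$, the upper condition in (S2)
follows from \eqref{eq-her}. Let $T$ consist of the colors $v\in s'$ that are outside the core of
$(\rho,\rho',\Lambda_e)$ or satisfy $\rho(g(1-\Lambda_{e,v}))>\eps_1^{1/60}$. By Lemma~\ref{lem-dec},
\[\Ex\rho'(g'1_T)\le\eps_1^{1/4}+e^{\sqrt{J_1}}(5\eps_1^{1/60})^{J_1}.\]
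The deficit in the lower condition is at most $\lambda\eps_1^{1/60}+\lambda\rho'(g'1_T)$, which exceeds
$\eps$ with probability less than $\eps$. Declare dead all links that are not $\eps$-regular. This adds
$O(E\lambda^2\eps Kn)$ to the expected load.

Call a color of positive weight usable if it satisfies (S3) and lies in the cores for all its live
links. The colors missing a core have expected weight $O(KD\eps^{1/4}n)$. By Markov's inequality, the
expected usable weight is $(1-O(\lambda^{-2}))n$. Since $\Ex(w(L)-1)_+=O(\sqrt\delta)$, the expected
number of lists with usable weight less than $3/4$ is $O(\lambda^{-2}n)\le\ell/100$.
\end{proof}

\subsection{The coloring process}

Fix the outcome from Lemma~\ref{lem-slots}. First color the at most $\ell/100$ lists excluded in (S1),
each time choosing a uniformly random color not adjacent to earlier choices. Each color is chosen
with conditional probability at most $2/\ell$, and rules out at most one color of any other list. By
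Azuma's inequality, we can assume that every other list retains usable colors of weight at least
$1/2$. Let $a_0\le w$ be a weight function supported on these colors, with total weight $1/2$ on each
uncolored list.

We run a process for time $t\in[0,1-E^{-2}]$, starting with weights $a=a_0$. A color is \emph{present}
if it is in the support of $a_0$, its list is uncolored, and it has not been deleted. Let
$b(v)=a(v)/(1-t)$ for present colors, and $b(v)=0$ otherwise. A present color $z$ in a list $L$ is
chosen at rate $\nu(z)=b(z)/a(L)$, where $a(L)$ counts the present colors. When $z$ is chosen, its
list becomes colored, and each $a(v)$ in the other lists is multiplied by $\Lambda(z,v)$. Between
choices, for $v\in L$,
\[\frac{d}{dt}a(v)=a(v)\sum_{z\notin L}\nu(z)(1-\Lambda(z,v)).\]
Thus the neighbors of chosen colors have weight zero. We stop and fail if an uncolored list has
$a(L)\notin[1/4,1]$; until then, $\nu\le4b$. Let $\Lambda^*$ be $\Lambda$ with the value on pairs in a
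common list changed to $0$. A choice of $z$ multiplies $b(v)$ by $\Lambda^*(z,v)$. Each uncolored list
is colored at rate $1/(1-t)$, so the continuous change of $b(v)$ compensates exactly for these jumps.

We \emph{delete} $v$ as soon as $a(v)\ge e^{E^2}a_0(v)$ or $\Phi_v\ge\lambda^J-1$, where
\[
\Phi_v=\Psi\Bigl(\frac\lambda Eb(\ld(\cdot,v))\Bigr)+\sum_zw(z)\Psi(b(f_{zv}))
+\sum_{s\ni v}\Bigl(\Psi\Bigl(\frac{b(s)}{\lambda\theta_s}\Bigr)
+\sum_{e=ss'\text{ live}}\Ex_{f_e}\Psi(b(f_e))\Bigr).
\]
The random functions $f_e$ are defined as follows. Let $(\rho,\rho',\Lambda_e)$ be the triple in (S2)
and $X^*$ its core. Call $g:s\to[0,4e^{2E^2}]$ \emph{bad} if $\rho(g)\le4\lambda^2$ and
\[\sum_{v\in X^*}\rho'(v)\rho\bigl(g(1-\Lambda_{e,v})\bigr)_+^J\ge\eps^{J/60}.\]
If there is no bad function, let $f_e=0$. Otherwise, choose a random bad function $g_e$ such that
$T=\Ex g_e^{\otimes J}$ has minimum norm, and put $f_e=g_e/(4\lambda^2\theta_s)$. By
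Lemma~\ref{lem-dec}, $\|T\|\ge\eps^{-J/60}$. By minimality, every bad $g$ satisfies
\begin{equation}\label{eq-bad}
\Ex\rho(gg_e)^J=\langle g^{\otimes J},T\rangle\ge\|T\|^2\ge\eps^{-J/30}.
\end{equation}

Call the functions $f$ for which $\Psi(b(f))$ occurs in some $\Phi_v$ \emph{tests}. Each test is at most
$e^{\sqrt J}$, satisfies $w(f)\le E/\delta$, and is non-zero on at most $2KD$ usable colors of any list.
By (S3), initially $\Phi_v\le11^J$. Throughout the process, $b\le e^{2E^2}w$. For every present $v$, the
first term of $\Phi_v$ gives
\begin{equation}\label{eq-present}
b(\{z:(z,v)\text{ is dead}\})\le1\qquad\text{and}\qquad b(\Ent\Lambda(\cdot,v))\le E.
\end{equation}

\begin{lemma}\label{lem-drift}
There is an absolute constant $C_0$ such that $e^{-C_0Jt}\Psi(b(f))$ is a supermartingale for every
test $f$.
\end{lemma}
\begin{proof}
Let $m=b(f)$. Deletions only decrease $m$. Extending each $\Lambda_e-1$ by zero, write
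\[\Lambda^*-1=-1_{\text{dead}}-1_B+\sum_{e\text{ live}}(\Lambda_e-1)+Q.\]
Here $|Q|\le e^{3E}$, and $Q$ is supported on doubly close pairs and pairs in a common list. Accordingly,
a choice of $z$ changes $m$ by $-\Delta_0(z)+\Delta(z)$, where $\Delta_0\ge0$ and
$\Delta=-\Delta_B+\sum_e\Delta_e+\Delta_Q$. By \eqref{eq-present}, $\nu(\Delta_0)\le4m$. As $\Psi$ is
increasing, the drift of $\Psi(m)$ is at most
\begin{equation}\label{eq-drift}
4m\Psi'(m)+\nu\bigl(\Psi(m+\Delta)-\Psi(m)-\Psi'(m)\Delta\bigr).
\end{equation}
We consider the parts of $\Delta$ in turn.

By (S3), $|\Delta_Q|\le e^{-J}$ and $\nu(|\Delta_Q|)\le e^{4E}m$. Hence $\nu(\Delta_Q^2)\le e^{-J/2}m$.

For a present $v$, the second term of $\Phi_v$ shows that the colors $z$ with $b(f_{zv})\ge2\lambda$ satisfy
$\sum_zw(z)b(f_{zv})\le2\lambda2^{-J}$. Therefore
\[\nu(\Delta_B^2)\le4\delta\sum_{z,v}f(z)f(v)b(z)b(v)b(f_{zv})\le8\lambda\delta m^2+e^{-J/2}m.\]

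Consider a live link $e=ss'$ such that $s$ contains a present color, and let $m_e=b(f1_{s'})$. For $z\in s$
we have $-m_e\le\Delta_e(z)\le e^{2E}m_e$. The function $g=\nu/w$ on $s$ satisfies $g\le4e^{2E^2}$ and
$\rho(g)\le4\lambda^2$. It is not bad, since otherwise \eqref{eq-bad} would give
$\Ex_{f_e}b(f_e)^J\ge(16\lambda^2)^{-J}\eps^{-J/30}>\lambda^J$.

If $m_e\le e^{-J/4}$, then $|\Delta_e|\le e^{-J/5}$ and $\nu(\Delta_e^2)\le e^{-J/5}m_e$. Suppose that
$m_e>e^{-J/4}$, and call $z$ \emph{wild} if $\Delta_e(z)>2\eps m_e$. By \eqref{eq-her}, the wild colors have
total rate at most $e^{-1/(3\eps)}m_e$. Since $g$ is not bad, the colors $v$ of the core with
$\rho(g(1-\Lambda_{e,v}))>2\eps^{1/60}$ have $\rho'$-measure at most $2^{-J}$. All present colors of $s'$ are
in the core, and so $-\nu(\Delta_e)\le3\eps^{1/60}m_e$. It follows that $\nu(|\Delta_e|)\le4\eps^{1/60}m_e$.
Hence the colors that are not wild contribute at most $4\eps^{1/60}m_e^2$ to $\nu(\Delta_e^2)$.

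Each present color belongs to an end of at most $KD$ links, so $\sum_em_e\le KDm$. The colors that are
wild for some link contribute at most $e^{J^2}KDe^{-1/(3\eps)}m\le m$ to \eqref{eq-drift}. All other colors
satisfy $-m\le\Delta\le(1+m)/J$. By Cauchy--Schwarz and the bounds above, they contribute at most
$m(1+m)/J$ to $\nu(\Delta^2)$. By Taylor's formula, \eqref{eq-drift} is
$O(Jm(1+m)^{J-1})=O(J\Psi(m))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-col}]
For each list $L$, consider the following three sums over $v\in L$. Each term is frozen when $v$ stops
being present or the process stops:
\[\sum a(v),\qquad\sum a(v)\log\frac{a(v)}{a_0(v)},\qquad\sum a_0(v)e^{-C_0Jt}\Phi_v.\]
The first is a martingale. The second has drift at most $4E$, by \eqref{eq-present}. The third is a
supermartingale, by Lemma~\ref{lem-drift}.

A single choice changes each sum by at most $\ell^{-0.9}$, apart from decreases of the third sum due to
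deletions. For the first two sums, this holds because a choice affects at most $2KD$ colors of $L$ and
$w\le\ell^{-0.99}$. For the third, a choice changes $b$ by at most $e^J$ in total, each usable color occurs
in the tests of at most $2KD$ colors of $L$, and the derivative of each $\Phi_v$ in each coordinate of $b$ is
at most $e^{J^2}$. The total rate of choices is at most $nE^2$. By Freedman's inequality~\cite{Fre} in
continuous time and the union bound, with positive probability the martingale parts of all these sums stay
within $\ell^{-0.1}$ of their initial values. Fix such an outcome.

Since $t\log t\ge-1/e$, the colors of $L$ deleted because $a(v)\ge e^{E^2}a_0(v)$ have total $a$-weight at
most $(4E+2)/E^2$. The colors deleted because of $\Phi_v$ have $a_0$-weight at most $(12e^{C_0}/\lambda)^J$,
and their $a$-weight is larger by a factor of at most $e^{E^2+2E}$. Hence the present colors of each
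uncolored list keep weight close to $1/2$, and the process does not fail.

At the final time $a=E^{-2}b$ on present colors. Since $\Lambda$ vanishes on the edges between them,
\eqref{eq-present} shows that the present neighbors of any present color have $a$-weight at most $1/E$.
In each uncolored list, independently choose a present color with probability proportional to $a$. For
each edge of $H$, consider the event that both its ends are chosen. The events involving a given list have
total probability at most $4/E$. So each event, together with those that depend on it, has total probability
at most $8/E\le1/4$. By the Lov\'asz Local Lemma~\cite{AS}, with positive probability none of these events
occurs. No color of positive weight is adjacent to a previously chosen one, and thus we obtain an
independent set of $H$ meeting every list.
\end{proof}

\end{document}
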